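\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\numberwithin{equation}{section}

\begin{document}
\title[Hyperelliptic reflections and linearity]{Hyperelliptic reflections and linearity of the mapping class group of the non-orientable surface of genus four}
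\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mapping class group of the closed non-orientable surface of genus four is linear. A subgroup of index two embeds in the mapping class group of the sphere with eight marked points, and this yields a faithful complex representation of dimension $336$.

The proof begins from the fact that the hyperelliptic loci cut the Teichm\"uller space of this surface into a tree of chambers. We compute the stabilizer of a chamber, and so express the group as an amalgamated product built from the mapping class group of the projective plane with four marked points.

The same computation determines the homotopy type of the moduli orbifold of smooth real plane quartics without real points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N_g$ denote the connected sum of $g$ real projective planes. Its \emph{mapping class group} $\Mod(N_g)$ is the group of isotopy classes of its diffeomorphisms. For $g\geq 3$ this is also the orbifold fundamental group of the moduli space of real algebraic curves of genus $g-1$ without real points. A group is \emph{linear} if it has a faithful finite-dimensional representation over a field. Whether mapping class groups are linear is one of the oldest questions about them, and it is open for almost every surface, orientable or not; see \cite[Open Problem 6]{BiBr} and \cite[Question 1.1]{Mar} for the orientable case.

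The known non-elementary cases descend from the theorem of Bigelow \cite{Big} and Krammer \cite{Kra} that braid groups are linear. From it Bigelow--Budney \cite{BB} and Korkmaz \cite{Kor} deduced linearity for spheres with marked points and for the closed orientable surface of genus two. Gon\c{c}alves--Guaschi \cite{GG} treated the projective plane with marked points, and Soroko \cite{Sor} the torus with at most three punctures and boundary components. Among closed non-orientable surfaces, $\Mod(N_1)$ and $\Mod(N_2)$ are finite, and $\Mod(N_3)\cong GL_2(\ZZ)$ \cite{BC}. To our knowledge no case with $g\geq4$ was known.

In this paper we settle the case $g=4$. In orientable genus two, every mapping class commutes with the hyperelliptic involution and therefore descends to a sphere. This fails for $N_4$. We show that the failure is accounted for by a single Dehn twist, which satisfies no relations beyond the evident ones. We obtain the following results:

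\begin{itemize}[leftmargin=12pt]
\item The hyperelliptic involutions of $N_4$ act on Teichm\"uller space as reflections in disjoint walls, so that $\Mod(N_4)$ acts on a tree (Theorem~\ref{thm:tree}).
\item We compute the resulting amalgamated product explicitly (Theorem~\ref{thm:amalgam}).
\item We embed a subgroup of index two of $\Mod(N_4)$ in the mapping class group of the sphere with eight marked points. Hence $\Mod(N_4)$ is linear (Theorem~\ref{thm:main}).
\item We identify the moduli orbifold of smooth real quartics without real points as a classifying space for an explicit group (Corollary~\ref{cor:quartics}).
\end{itemize}

\subsection{Linearity}
Let $S$ be the sphere with eight marked points, which mapping classes may permute.

\begin{theorem}\label{thm:main}
A subgroup of index two of $\Mod(N_4)$ embeds in $\Mod(S)$. In particular, $\Mod(N_4)$ is isomorphic to a subgroup of $GL_{336}(\CC)$.
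\end{theorem}

The pure braid group $P_7$ is the product of $\ZZ$ with the pure mapping class group of $S$, and it is residually torsion-free nilpotent \cite{FR}. So we also have:

\begin{corollary}
A subgroup of finite index of $\Mod(N_4)$ embeds in $P_7$. This subgroup is residually torsion-free nilpotent, and hence bi-orderable.
\end{corollary}

\subsection{Hyperelliptic reflections}
The surface $N_4$ is a double cover of the projective plane $P$, branched over a set $B$ of four points. Let $\iota$ be the covering involution. It preserves a two-sided curve $b$ with orientable complement. Let $T$ be the Dehn twist about $b$, and put $\rho=T^{-1}\iota$. This is again an involution. Explicit models are given in Section~\ref{sec:models}.

\begin{theorem}\label{thm:amalgam}
The centralizer of $\iota$ in $\Mod(N_4)$ is a product $\Gamma\times\langle\iota\rangle$, for a subgroup $\Gamma$ with the following properties.
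\begin{enumerate}
\item $\Gamma$ is isomorphic to a subgroup of index two of $\Mod(P,B)$.
\item The stabilizer $H$ of $b$ in $\Gamma$ commutes with $\rho$, and the inclusions induce an isomorphism
\[
\bigl(\Gamma\times\langle\iota\rangle\bigr)*_H\bigl(H\times\langle\rho\rangle\bigr)\xrightarrow{\ \sim\ }\Mod(N_4).
\]
\item The subgroup generated by $\Gamma$ and $T$ has index two, and is the HNN extension
\[
G^+=\langle\, \Gamma,\ T \mid T\gamma=\gamma T\ \text{ for all }\gamma\in H\,\rangle.
\]
\end{enumerate}
\end{theorem}

This is proved in Section~\ref{sec:decomposition}. Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:sphere}, by lifting $\Gamma$ to the orientation cover $S$ of $(P,B)$ and sending $T$ to a large power of the twist about an equator.

Finite presentations of $\Mod(N_4)$ were found by Szepietowski \cite{Sz09} and Paris--Szepietowski \cite{PS}; we need only a generating set. Szepietowski \cite{Sz14} observed that this group maps onto the infinite dihedral group, and Theorem~\ref{thm:amalgam} gives such a map by killing $\Gamma$. Hyperelliptic mapping class groups of non-orientable surfaces were studied by Stukow \cite{St15}. Two devices in our last step are borrowed. Replacing a stable letter by a large power of a commuting element goes back to Baumslag \cite{Bau}. The ping-pong argument with Behrstock's inequality is of the kind used by Clay--Leininger--Mangahas \cite{CLM}.

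\subsection{Real quartics without real points}
A curve of genus three is either hyperelliptic or a plane quartic, and the hyperelliptic curves form a divisor in moduli. This classical fact is the source of our walls; see Heckman--Rieken \cite{HR} for the real moduli spaces in genus three from the viewpoint of hyperbolic geometry. The chambers between the walls parametrize quartics.

\begin{corollary}\label{cor:quartics}
The moduli orbifold of smooth real plane quartics without real points has contractible universal cover, and its fundamental group is $\Gamma$.
\end{corollary}

\begin{remark}
In the Teichm\"uller space of $N_g$ the hyperelliptic loci have codimension $g-3$. For $g\geq5$ they do not separate, and we make no claim about linearity in that range.
\end{remark}

\section{Mapping class groups and Teichm\"uller spaces}\label{sec:background}

This section collects the results that we quote. From now on $N=N_4$ and $G=\Mod(N)$. Mapping classes of oriented surfaces preserve orientation. Curves are simple, closed and unoriented. We write $G_c$ for the stabilizer of the isotopy class of a curve or multicurve $c$, and $C(s)$ for the centralizer in $G$ of an element $s$.

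\subsection{Double covers}
Let $\Sigma\to N$ be the orientation cover, a closed surface of genus three. A diffeomorphism of a non-orientable surface has a unique orientation-preserving lift to the orientation cover.

\begin{theorem}\label{thm:covers}
\leavevmode
\begin{enumerate}
\item Lifting to the orientation cover defines injective homomorphisms $G\to\Mod(\Sigma)$, written $g\mapsto\tilde g$, and $\Mod(P,B)\to\Mod(S)$ \cite{BC,GGM}.
\item Let $h$ be a hyperelliptic involution of $\Sigma$, with quotient $S$. Passing to the quotient defines a homomorphism from the centralizer of $h$ in $\Mod(\Sigma)$ onto $\Mod(S)$, with kernel $\langle h\rangle$ \cite{BH}.
\item The mapping class group of the sphere with $n$ marked points has a faithful complex representation of dimension $n\binom{n-1}{2}$ \cite{BB}. For $n=8$ this is $168$.
\end{enumerate}
\end{theorem}

\subsection{Small surfaces and generators}
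Let $Y$ be the double cover of a closed disc, branched over four interior points. It is a torus with two boundary circles, which are exchanged by the covering involution $j$. Inserting a \emph{crosscap} in a surface means replacing a disc by a M\"obius band.

\begin{proposition}\label{prop:small}
\leavevmode
\begin{enumerate}
\item Relative to the boundary, the mapping class group of an annulus is generated by the Dehn twist, and that of a M\"obius band is trivial \cite{Eps}.
\item The class of $j$ is central in $\pi_0\Diff(Y)$, where diffeomorphisms and isotopies may move the boundary, and orientation may be reversed.
\item Let $K$ be a disc with two crosscaps. Relative to the boundary, its mapping class group is generated by the twist about the curve passing once through both crosscaps, and by the \emph{crosscap transposition}, which exchanges the two core curves \cite{St06,PS}.
\item Up to isotopy, $N_3$ contains a unique one-sided curve with orientable complement \cite{GM}.
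\item View $N$ as a sphere with four crosscaps in a row, with cores $\mu_1,\dots,\mu_4$. Then $G$ is generated by the twists and transpositions of \textup{(3)} for the three consecutive pairs of crosscaps, together with the twist about a curve passing once through all four \cite{Chi,PS}.
\end{enumerate}
\end{proposition}

For (2), recall that $j$ generates the center of the orientation-preserving subgroup \cite[\S3.4]{FM}. It therefore generates a normal subgroup of order two in the full group, and is central there.

We will also use that a multicurve has orientable complement exactly when its class modulo $2$ is dual to $w_1$. In particular the last curve in (5) has orientable complement. By the classification of surfaces, the two-sided curves in $N$ with orientable complement form a single $G$-orbit. So do the ordered pairs of disjoint one-sided curves whose union has non-orientable complement.

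\subsection{Teichm\"uller space}
Let $\cT$ be the space of hyperbolic metrics on $N$ up to isotopy. It is a smooth manifold diffeomorphic to $\RR^6$, on which $G$ acts smoothly and properly discontinuously. Isotopic isometries of a closed hyperbolic surface are equal.

\begin{theorem}[{\cite{MS}, \cite[\S13.3]{Thu}}]\label{thm:fixed}
Let $s$ be a smooth involution of $N$. The fixed set of $s$ in $\cT$ consists of the classes of $s$-invariant metrics, and is homeomorphic to the Teichm\"uller space of the orbifold $N/s$. If this orbifold has underlying surface $F$ and $k$ cone points, the fixed set is a Euclidean space of dimension $-3\chi(F)+2k$.
\end{theorem}

\subsection{Annular projections}
Consider essential curves in $S$, avoiding the marked points and taken up to isotopy. Two of them \emph{cross} if their geometric intersection number is positive. For $x,y$ crossing $e$, let $d_e(x,y)$ be the diameter of the union of their projections to the annular complex of $e$ \cite[\S2.4]{MM}. These numbers satisfy the triangle inequality, and are natural under all diffeomorphisms of $S$, including those which reverse orientation. Let $T_e$ be the Dehn twist about $e$.

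\begin{proposition}\label{prop:annular}
There is a constant $\kappa\geq1$ such that, for all $x,y$ crossing $e$:
\begin{enumerate}
\item if $x$ and $y$ do not cross, then $d_e(x,y)\leq\kappa$;
\item $|n|-\kappa\leq d_e(x,T_e^nx)\leq|n|+\kappa$ for all $n\in\ZZ$;
\item $d_e(y,T_e^nx)\leq\kappa$ for some $n\in\ZZ$;
\item if $x$ and $y$ cross and $d_e(x,y)>\kappa$, then $d_y(x,e)\leq\kappa$.
\end{enumerate}
\end{proposition}

Parts (1)--(3) are the description of the annular complex in \cite[\S2.4]{MM}. Part (4) is Behrstock's inequality \cite{Beh}.

\section{Hyperelliptic involutions and the tree of chambers}\label{sec:tree}

In this section we construct two involutions of $N$, and show that their conjugates act on $\cT$ as reflections in disjoint walls.

\subsection{Two involutions}\label{sec:models}
The projection to the disc identifies each of the boundary circles $\partial_\pm Y$ with $\RR/2\pi\ZZ$. Attach the annulus $A=(\RR/2\pi\ZZ)\times[-1,1]$ to $Y$, by gluing $(\theta,\pm1)$ to $\theta\in\partial_\pm Y$. An orientation of $Y$ induces the same direction of $\theta$ on both circles, whereas an orientation of $A$ induces opposite directions. The resulting surface is therefore non-orientable. It has Euler characteristic $-2$, and we take it as our model of $N$. Let $b$ be the core of $A$.

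Choose a smooth function $f$ on $[-1,1]$ which equals $0$ near $-1$ and satisfies $f(t)+f(-t)=2\pi$. The Dehn twist $T$ about $b$ is given on $A$ by $T(\theta,t)=(\theta+f(t),t)$.

\begin{definition}
The involutions $\rho$ and $\iota$ of $N$ both equal $j$ on $Y$. On $A$ they are
\[
\rho(\theta,t)=(\theta,-t),\qquad \iota(\theta,t)=(\theta+f(-t),-t).
\]
\end{definition}

These formulas give
\begin{equation}\label{eq:dihedral}
T=\iota\rho,\qquad \iota T\iota=T^{-1},\qquad \rho=T^{-1}\iota .
\end{equation}

The fixed set of $\rho$ consists of $b$ and four points, and $N/\rho$ is a disc with mirror boundary and four cone points. The involution $\iota$ acts freely on $A$, with quotient a M\"obius band. Its fixed set thus consists of four points, and the quotient map is a double cover $p:N\to P$ of the projective plane, branched over a set $B$ of four points.

The lifts $\tilde\rho$ and $\tilde\iota$ are involutions of $\Sigma$. Since $j$ preserves the orientation of $Y$, they preserve each of the two copies of $Y$ in $\Sigma$, and fix four points in each. By the Riemann--Hurwitz formula, both are hyperelliptic.

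\begin{lemma}\label{lem:realize}
Let $s,s'\in\{\rho,\iota\}$, and suppose that $gsg^{-1}=s'$ in $G$. Then $g$ has a representative $\phi$ with $\phi s\phi^{-1}=s'$ as diffeomorphisms. In particular, $\rho$ and $\iota$ are not conjugate in $G$, and $C(\rho)\subset G_b$.
\end{lemma}

\begin{proof}
Let $m$ be an $s$-invariant hyperbolic metric. The point $g[m]$ is fixed by $s'$, so by Theorem~\ref{thm:fixed} it is the class of an $s'$-invariant metric $m'$. Thus $g$ is represented by an isometry $\phi:(N,m)\to(N,m')$. The maps $\phi s\phi^{-1}$ and $s'$ are isotopic isometries of $m'$, hence equal. The last two claims follow because $\phi$ carries the fixed set of $s$ to that of $s'$.
\end{proof}

\subsection{Walls and chambers}

\begin{definition}
A \emph{reflection} is a conjugate of $\rho$ or $\iota$ in $G$. The \emph{wall} $W_s$ of a reflection $s$ is its fixed set in $\cT$. A \emph{chamber} is a component of the complement of all walls. We denote by $R$ the normal subgroup of $G$ generated by the reflections.
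\end{definition}

Note that $T\in R$, by \eqref{eq:dihedral}. Hence $R$ contains the twist about every two-sided curve with orientable complement.

\begin{proposition}\label{prop:walls}
Each wall $W_s$ is a closed connected hypersurface whose complement has two components, exchanged by $s$. The walls of distinct reflections are disjoint, and the family of walls is locally finite.
\end{proposition}

\begin{proof}
Both $N/\rho$ and $N/\iota$ have four cone points and an underlying surface of Euler characteristic $1$. So $W_s\cong\RR^5$, by Theorem~\ref{thm:fixed}. As the fixed set of a smooth involution, $W_s$ is a closed smooth submanifold, and $s$ acts by $-1$ on its normal bundle. A closed connected hypersurface in $\RR^6$ has two complementary components, and so $s$ exchanges them.

Suppose that $[m]\in W_s\cap W_{s'}$. By Theorem~\ref{thm:fixed}, each of $s$ and $s'$ is represented by an isometry of $m$ which is smoothly conjugate to $\rho$ or $\iota$. Their lifts are conformal hyperelliptic involutions of one Riemann surface of genus three. Such an involution is unique, so $s=s'$. Local finiteness follows from proper discontinuity.
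\end{proof}

\begin{theorem}\label{thm:tree}
Let $\cC$ be a chamber adjacent to $W_\iota$, and let $\Gamma$ be its stabilizer. There are conjugates $\rho'$ of $\rho$ whose walls are adjacent to $\cC$. For any one of them, put $H=\Gamma\cap C(\rho')$ and $H'=\Gamma\cap C(\iota)$. Then $C(\rho')=H\times\langle\rho'\rangle$ and $C(\iota)=H'\times\langle\iota\rangle$, and
\begin{equation}\label{eq:splitting}
G=C(\iota)*_{H'}\Gamma*_{H}C(\rho').
\end{equation}
In particular there is a retraction $r:G\to\Gamma$ with kernel $R$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:walls}, each wall is adjacent to exactly two chambers, which its reflection exchanges. Form the graph whose vertices are the chambers and the walls, with an edge for each adjacency. It is connected, because $\cT$ is connected and the walls are locally finite. It is a tree, because each wall separates.

The group $R$ acts transitively on chambers, since adjacent chambers differ by a reflection. This gives the existence of $\rho'$. Distinct reflections have distinct walls, so the stabilizer of $W_s$ is $C(s)$, and by Lemma~\ref{lem:realize} there are exactly two orbits of walls. The central element $s\in C(s)$ exchanges the two edges at $W_s$. This gives the two product decompositions, and shows that there are exactly two orbits of edges. The path $W_\iota,\ \cC,\ W_{\rho'}$ is therefore a fundamental domain, and \eqref{eq:splitting} follows from \cite[\S I.4]{Ser}. Killing $\iota$ and $\rho'$ in \eqref{eq:splitting} leaves $\Gamma$.
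\end{proof}

\section{Decomposition theorems}\label{sec:decomposition}

It remains to compute $\Gamma$ and $H$. The main step is to show that $G=R\cdot C(\iota)$, which forces $H'=\Gamma$. We do this by studying curves in $N$ that come from the projective plane.

\subsection{Lines and their preimages}
Away from $B$, the cover $p:N\to P$ is classified by a homomorphism $\omega:H_1(P\setminus B;\ZZ/2)\to\ZZ/2$, which takes the value $1$ on the four meridians of $B$.

\begin{definition}
A \emph{line} is a one-sided curve $\ell$ in $P\setminus B$. It is \emph{even} if $\omega(\ell)=0$, and \emph{odd} otherwise. We denote by $\cO$ the set of curves in $N$ which are components of preimages of even lines.
\end{definition}

The complement of an open M\"obius neighborhood of a line is a disc containing $B$. The preimage of this disc is a copy of $Y$, on which $\iota$ acts as $j$. The preimage of an even line is a pair of one-sided curves, exchanged by $\iota$. The line $p(b)$ is odd, and sliding a line across a point of $B$ changes its parity. So both parities occur.

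Any line can be taken to any other by a diffeomorphism of $(P,B)$. A line and the four meridians generate $H_1(P\setminus B;\ZZ/2)$. So if the two lines have the same parity, the diffeomorphism preserves $\omega$, and lifts to an element of $C(\iota)$. If they have different parity, it does not preserve $\omega$. There are exactly two homomorphisms taking the value $1$ on all meridians, so the stabilizer $\Mod(P,B)_\omega$ has index two in $\Mod(P,B)$.

\begin{lemma}\label{lem:stab}
\leavevmode
\begin{enumerate}
\item If $c$ is the preimage of an even line, then $G_c\subset C(\iota)$.
\item We have $G_b=\langle T\rangle\cdot\bigl(G_b\cap C(\iota)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the preimage of any line, and let $U$ be the preimage of a M\"obius neighborhood of that line. Represent $g\in G_c$ by a diffeomorphism preserving $U$. By Proposition~\ref{prop:small}(2), the restriction of $g\iota g^{-1}\iota$ to the complementary copy of $Y$ is isotopic to the identity. Extending this isotopy to $N$, we find that $g\iota g^{-1}\iota$ has a representative supported in $U$.

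In case (1), $U$ is a pair of M\"obius bands, so this element is trivial by Proposition~\ref{prop:small}(1). In case (2), $U$ is an annulus, so $g\iota g^{-1}=T^k\iota$ for some $k$. By \eqref{eq:dihedral},
\[
T^{2m}\iota=T^m\iota T^{-m},\qquad T^{2m-1}\iota=T^m\rho T^{-m}.
\]
Since $\iota$ is not conjugate to $\rho$, we must have $k=2m$. Then $T^{-m}g\in G_b\cap C(\iota)$.
\end{proof}

\begin{lemma}\label{lem:pair}
There are disjoint curves $\mu,\nu\in\cO$ such that $N\setminus(\mu\cup\nu)$ is non-orientable.
\end{lemma}

\begin{proof}
Let $\ell$ be an even line. Choose a line $\ell'$ which crosses $\ell$ once, so that each of the two discs of $P\setminus(\ell\cup\ell')$ contains two points of $B$. Then $[\ell]+[\ell']$ is a sum of two meridians, so $\ell'$ is even as well. Let $\mu$ be a component of $p^{-1}(\ell)$. It contains exactly one point over $\ell\cap\ell'$, so it is disjoint from one component $\nu$ of $p^{-1}(\ell')$.

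Join points of $B$ in the two discs by an embedded arc which misses $\ell$ and the other points of $B$, and crosses $\ell'$ once. Its preimage is a curve $a$. This curve is two-sided, since the preimage of a small disc around the arc is an annulus. It misses $\mu$, and crosses $\nu$ once. Hence
\[
a\cdot([\mu]+[\nu])=1\neq0=w_1(a),
\]
and $[\mu]+[\nu]$ is not dual to $w_1$.
\end{proof}

\subsection{Generation modulo reflections}
Put $J=R\cdot C(\iota)$. This is a subgroup of $G$, as $R$ is normal.

\begin{lemma}\label{lem:onesided}
For every $\mu\in\cO$ we have $G_\mu\subset J$.
\end{lemma}

\begin{proof}
Let $\mu'=\iota(\mu)$. Collapsing $\mu$ to a point $x$ exhibits $N$ as the real blow-up of $N_3$ at $x$. Diffeomorphisms lift to the blow-up, and this defines a homomorphism $\Mod(N_3,x)\to G$. Its image is $G_\mu$, because a diffeomorphism preserving $\mu$ can be isotoped to agree near $\mu$ with the lift of an orthogonal map.

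The curve $\mu'$ has orientable complement in $N_3$. By Proposition~\ref{prop:small}(4), every diffeomorphism of $(N_3,x)$ can be isotoped, with $x$ allowed to move, until it preserves $\mu'$. As $N_3\setminus\mu'$ is connected, we can then bring $x$ back without disturbing $\mu'$. So $\Mod(N_3,x)$ is generated by the classes preserving $\mu'$, together with the maps which push $x$ around loops.

Choose a M\"obius neighborhood of $\mu'$ containing $x$ in its interior. By van Kampen's theorem, $\pi_1(N_3,x)$ is generated by loops missing $\mu'$ and loops inside this neighborhood. Pushing along a loop of the first kind preserves $\mu'$. Pushing along one of the second kind is supported in the neighborhood, whose blow-up is a disc $K$ with two crosscaps, with cores $\mu$ and $\mu'$. Thus $G_\mu$ is generated by classes preserving $\mu\cup\mu'$ and classes supported in $K$.

Classes preserving $\mu\cup\mu'$ lie in $C(\iota)$, by Lemma~\ref{lem:stab}(1). This applies also to the crosscap transposition of $K$. By Proposition~\ref{prop:small}(3), only the twist about the curve $b'$ through both crosscaps of $K$ is left to consider. Cutting $K$ along $b'$ gives a pair of pants, and the complement of $K$ is an orientable surface attached along one circle. So $b'$ has orientable complement in $N$, and its twist lies in $R$.
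\end{proof}

\begin{theorem}\label{thm:generation}
We have $G=R\cdot C(\iota)$.
\end{theorem}

\begin{proof}
Take $\mu,\nu$ as in Lemma~\ref{lem:pair}. In the model of Proposition~\ref{prop:small}(5), the union $\mu_1\cup\mu_4$ also has non-orientable complement. We may therefore identify that model with $N$ in such a way that $\mu_1=\mu$ and $\mu_4=\nu$.

The generators attached to the pairs of crosscaps $(1,2)$ and $(2,3)$ fix $\mu_4$. Those attached to $(3,4)$ fix $\mu_1$. All of these lie in $J$, by Lemma~\ref{lem:onesided}. The remaining generator is the twist about a two-sided curve with orientable complement, and lies in $R$.
\end{proof}

\subsection{The amalgamated product}
We identify $S$ with $\Sigma/\tilde\iota$, which is the orientation cover of $(P,B)$. Theorem~\ref{thm:covers}(1),(2) give a homomorphism
\begin{equation}\label{eq:pi}
\pi:C(\iota)\longrightarrow\Mod(S),\qquad\ker\pi=\langle\iota\rangle .
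\end{equation}
By Lemma~\ref{lem:realize}, an element of $C(\iota)$ has a representative commuting with $\iota$. This descends to a diffeomorphism of $(P,B)$ preserving $\omega$, whose orientation-preserving lift to $S$ represents the image under $\pi$. So $\pi(C(\iota))$ is the image of $\Mod(P,B)_\omega$ under the injection $\Mod(P,B)\to\Mod(S)$.

\begin{proof}[Proof (of Theorem~\ref{thm:amalgam})]
We use the notation of Theorem~\ref{thm:tree}. Applying $r$ to Theorem~\ref{thm:generation} gives $\Gamma=r(C(\iota))=H'$. Hence $C(\iota)=\Gamma\times\langle\iota\rangle$, and \eqref{eq:splitting} becomes
\begin{equation}\label{eq:amalgam}
G=\bigl(\Gamma\times\langle\iota\rangle\bigr)*_H\bigl(H\times\langle\rho'\rangle\bigr).
\end{equation}
By \eqref{eq:pi}, $\pi$ is injective on $\Gamma$, and identifies it with $\Mod(P,B)_\omega$. This proves (1).

Next we identify $H$. Write $\rho'=g\rho g^{-1}$. Conjugating $\rho'$ by $r(g)^{-1}\in\Gamma$ keeps its wall adjacent to $\cC$, so we may assume that $r(g)=1$. Then $H=r(C(\rho'))=r(C(\rho))$. Put $\Gamma_b=\Gamma\cap G_b$. Since $\iota$ fixes $b$, Lemma~\ref{lem:stab}(2) gives $G_b=\langle T,\iota\rangle\cdot\Gamma_b$. Therefore
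\begin{equation}\label{eq:Gb}
r(G_b)=\Gamma_b,\qquad G_b\cap R=\langle T,\iota\rangle .
\end{equation}
As $C(\rho)\subset G_b$, we get $H\subset\Gamma_b$. Conversely, an element $\gamma\in\Gamma_b$ commutes with $\iota$ and conjugates $T$ to $T^{\pm1}$. So one of $\gamma$ and $\gamma\iota$ commutes with both $\iota$ and $T$, and hence with $\rho$. Applying $r$ shows that $\gamma\in H$. Thus $H=\Gamma_b$.

Now we identify $\rho'$. Let $a_1,a_2,a_3\subset Y$ be the preimages of a chain of three arcs joining the four branch points. The twists about these curves lie in $G_b\cap C(\iota)=H\times\langle\iota\rangle$, so their squares lie in $H$ and commute with $\rho'$. Hence $\rho'$ preserves each $a_i$ up to isotopy, as one sees by lifting the twists to $\Sigma$. The complement of $a_1\cup a_2\cup a_3$ in $N$ is an annulus with core $b$, so $\rho'$ preserves $b$. By \eqref{eq:Gb}, the involution $\rho'$ equals $T^k\iota$ for some $k$.

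Killing $\Gamma$ in \eqref{eq:amalgam} gives a map onto $\langle\rho'\rangle*\langle\iota\rangle$. It sends $T^k$ to $\rho'\iota$, which is not a proper power in that group. So $k=\pm1$. If $k=-1$, then $\rho'=\rho$. If $k=1$, then $\rho'=\iota\rho\iota$, and we conjugate \eqref{eq:amalgam} by $\iota$, which centralizes $\Gamma$. This proves (2).

Finally, replace the generator $\rho$ by $T=\iota\rho$. Then (2) says that $G$ is obtained from $\Gamma$ by adjoining $T$ and $\iota$, subject to
\[
[T,H]=1,\qquad[\iota,\Gamma]=1,\qquad\iota^2=1,\qquad\iota T\iota=T^{-1}.
\]
This is a presentation of $G^+\rtimes\langle\iota\rangle$, which proves (3).
\end{proof}

\section{The marked sphere, linearity and real quartics}\label{sec:sphere}

We now extend $\pi|_\Gamma$ to an embedding of $G^+$ in $\Mod(S)$. Let $\alpha$ be the deck involution of $S\to P$. It reverses orientation.

\subsection{Equators}
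The preimage in $S$ of a line is an $\alpha$-invariant curve with four marked points on each side. Let $e$ be the preimage of the line $p(b)$, and let $\cE=\pi(\Gamma)\cdot e$ be the orbit of its isotopy class. Thus $\cE$ consists of the classes of the preimages of the odd lines.

\begin{lemma}\label{lem:equators}
\leavevmode
\begin{enumerate}
\item The stabilizer of $e$ in $\Gamma$ is $H$.
\item The set $\cE$ has at least two elements, and any two distinct elements cross.
\item If $z\in\cE$ and $x,y\in\cE\setminus\{z\}$, then $d_z(x,y)\leq4\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The preimage of $e$ in $\Sigma$ is the union of the two lifts $b^+,b^-$ of $b$, and the product $T_{b^+}T_{b^-}$ of their Dehn twists descends to $T_e$. If $\gamma\in H$, then $\tilde\gamma$ commutes with this product. So $\pi(\gamma)$ commutes with $T_e$, and fixes $e$. Conversely, an isotopy from $\pi(\gamma)e$ to $e$ lifts to an isotopy from $\tilde\gamma(b^+\cup b^-)$ to $b^+\cup b^-$. Then $\gamma(b)$ is homotopic to $b$, and hence isotopic to it \cite{Eps}. This proves (1).

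For (2), take a line which crosses $p(b)$ once and leaves two points of $B$ in each complementary disc. It is odd, and its preimage divides the marked points differently from $e$. Next, two disjoint curves, each with four marked points on each side, bound an annulus with no marked points. So they are isotopic.

For (3), choose $n$ with $d_z(y,T_z^nx)\leq\kappa$. The involution $\alpha$ fixes $x$, $y$ and $z$, and conjugates $T_z$ to $T_z^{-1}$. Applying it gives $d_z(y,T_z^{-n}x)\leq\kappa$. Hence
\[
2|n|-\kappa\leq d_z(T_z^nx,T_z^{-n}x)\leq2\kappa .
\]
So $|n|\leq2\kappa$, and $d_z(x,y)\leq|n|+2\kappa\leq4\kappa$.
\end{proof}

\begin{remark}
The bound in (3) is the point at which non-orientability enters the embedding. It allows us to use one exponent for the twists about all the curves of $\cE$.
\end{remark}

\subsection{The embedding}

\begin{theorem}\label{thm:embedding}
For every integer $M>10\kappa$, the assignments
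\[
\gamma\longmapsto\pi(\gamma)\quad(\gamma\in\Gamma),\qquad T\longmapsto T_e^M
\]
define an injective homomorphism $\Phi:G^+\to\Mod(S)$.
\end{theorem}

\begin{proof}
The group $\pi(H)$ fixes $e$ and preserves orientation, so it commutes with $T_e$. By Theorem~\ref{thm:amalgam}(3), $\Phi$ is well defined.

The conjugate $\gamma T\gamma^{-1}$ depends only on the coset $\gamma H$. Every element of $G^+$ can therefore be written as
\[
g=(\gamma_kT^{n_k}\gamma_k^{-1})\cdots(\gamma_1T^{n_1}\gamma_1^{-1})\,\gamma ,
\]
with $\gamma,\gamma_i\in\Gamma$, with $n_i\neq0$, and with $\gamma_iH\neq\gamma_{i+1}H$. Since $\pi$ is injective on $\Gamma$, it suffices to show that $\Phi(g)\neq1$ when $k\geq1$. Put $e_i=\pi(\gamma_i)e$. By Lemma~\ref{lem:equators}(1), consecutive curves $e_i$ are distinct, and
\[
\Phi(g)=w\,\pi(\gamma),\qquad w=T_{e_k}^{Mn_k}\cdots T_{e_1}^{Mn_1}.
\]
As $\pi(\gamma)$ preserves $\cE$, it is enough to prove that $w$ does not.

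Choose $x_0\in\cE\setminus\{e_1\}$, and set $x_i=T_{e_i}^{Mn_i}x_{i-1}$. We prove by induction on $i\geq1$ that $x_i$ crosses $e_i$, and that
\begin{equation}\label{eq:pingpong}
d_{e_i}(x_i,y)>4\kappa\qquad\text{for all }y\in\cE\setminus\{e_i\}.
\end{equation}

We first check that $x_{i-1}$ crosses $e_i$, and that $d_{e_i}(x_{i-1},y_0)\leq\kappa$ for some $y_0\in\cE\setminus\{e_i\}$. For $i=1$ take $y_0=x_0$. For $i>1$, the inductive hypothesis gives $d_{e_{i-1}}(x_{i-1},e_i)>\kappa$. So $x_{i-1}$ crosses $e_i$ by Proposition~\ref{prop:annular}(1), and we may take $y_0=e_{i-1}$ by Proposition~\ref{prop:annular}(4).

It follows that $x_i$ crosses $e_i$ too. For $y\in\cE\setminus\{e_i\}$, Proposition~\ref{prop:annular}(2) and Lemma~\ref{lem:equators}(3) give
\begin{align*}
d_{e_i}(x_i,y)&\geq d_{e_i}(x_i,x_{i-1})-d_{e_i}(x_{i-1},y_0)-d_{e_i}(y_0,y)\\
&\geq(M-\kappa)-\kappa-4\kappa>4\kappa .
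\end{align*}
This completes the induction.

The curve $x_k=wx_0$ crosses $e_k$. If it belonged to $\cE$, then \eqref{eq:pingpong} with $y=x_k$ would contradict Proposition~\ref{prop:annular}(1). So $w$ does not preserve $\cE$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
The subgroup $G^+$ has index two in $G$, and embeds in $\Mod(S)$ by Theorem~\ref{thm:embedding}. By Theorem~\ref{thm:covers}(3) it has a faithful complex representation of dimension $168$. The induced representation of $G$ is faithful, and has dimension $336$.
\end{proof}

\subsection{The moduli space of quartics}

\begin{proof}[Proof (of Corollary~\ref{cor:quartics})]
The orbifold $\cT/G$ parametrizes Riemann surfaces of genus three with a free antiholomorphic involution $\tau$, that is, real curves of genus three without real points. By the canonical embedding, the non-hyperelliptic ones are the smooth real plane quartics without real points.

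Every wall consists of hyperelliptic curves. Conversely, on a hyperelliptic curve $\tau$ descends to an antiholomorphic involution of the sphere, which fixes no branch point because $\tau$ is free. If this involution is a reflection in a circle, there are four branch points on each side, and exactly one of its two lifts is free. The hyperelliptic involution then induces a conjugate of $\rho$ on $N$. Otherwise it is the antipodal map, and $N$ is a double cover of $P$ branched at four points. The two such covers are exchanged by $\Mod(P,B)$, so we obtain a conjugate of $\iota$. Thus the quartics correspond exactly to the points of the chambers. As $G$ is transitive on chambers, their moduli orbifold is $\cC/\Gamma$.

Since $R$ is transitive on chambers and $R\cap\Gamma=1$, each chamber is $g\cC$ for a unique $g\in R$. The maps $g^{-1}:g\overline{\cC}\to\overline{\cC}$ agree along walls, and so define a retraction of $\cT$ onto $\overline{\cC}$. Hence the manifold with boundary $\overline{\cC}$ is contractible, and so is its interior $\cC$.
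\end{proof}

\end{document}
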